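\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Difference sets without Bohr neighborhoods]{A short construction of difference sets without Bohr neighborhoods in $\mathbb F_p^\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F_p^\omega$ be the direct sum of countably many copies of $\F_p$. Griesmer proved that $\F_2^\omega$ has subsets $A$ of upper Banach density arbitrarily close to $\frac12$ for which $A-A$ contains no set $g+(B-B)$ with $B$ piecewise syndetic, and hence no Bohr neighborhood. We give a short proof. Our set $A$ is a product of Hamming balls plus an explicit subgroup, its properties are checked by looking at a single block of coordinates, and the only substantial result quoted is the Borsuk--Ulam theorem.

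The same construction gives Griesmer's companion theorems on odd primes and on sumsets, in the stronger form that he obtained for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Structure of difference sets}\label{sec:defs}
Let $G$ be a countable abelian group. For $A,B\subseteq G$ we use the notation $A\pm B:=\{a\pm b:a\in A,\ b\in B\}$, and $d^*(A)$ is the upper Banach density of $A$, recalled in \S\ref{sec:UBD}. A \emph{Bohr neighborhood} is a set containing a translate of $\{x:|\chi_i(x)-1|<\delta \text{ for } i\le k\}$, for some characters $\chi_1,\dots,\chi_k$ of $G$ and some $\delta>0$. In $\F_p^\omega:=\bigoplus_{n=1}^\infty\F_p$ every character has finite image, so every Bohr neighborhood contains a coset of a subgroup of finite index.

Call $B'\subseteq G$ \emph{syndetic} if $B'+F=G$ for some finite $F$. Call $B$ \emph{piecewise syndetic} if it contains a translate of each finite subset of some syndetic set $B'$. With $F$ as above, each finite subset of $G$ lies in $B''+F$ for some finite $B''\subseteq B'$, and therefore
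\begin{equation}\label{eq:thick}
B+F\text{ contains a translate of every finite subset of }G.
\end{equation}
This is all we will use about piecewise syndetic sets.

Must $A-A$ contain a Bohr neighborhood when $d^*(A)>0$? Griesmer showed that in $\F_2^\omega$ it need not, in the following strong sense \cite[Theorem 1.2]{GrBohr}; see also \cite{GrSingle}. The purpose of this article is to give a simpler proof.

\begin{theorem}\label{thm:main}
Let $c<\frac12$. There is a set $A\subseteq\F_2^\omega$ with $d^*(A)>c$ such that $g+(B-B)\not\subseteq A-A$ for every $g\in\F_2^\omega$ and every piecewise syndetic $B\subseteq \F_2^\omega$. In particular, $A-A$ contains no Bohr neighborhood.
\end{theorem}

The last assertion follows by taking $B$ to be a subgroup of finite index. Our construction also works in odd characteristic.

\begin{theorem}\label{thm:odd}
Let $p$ be an odd prime and $c<\frac12-\frac1{2p}$. There is a set $A\subseteq\F_p^\omega$ with $d^*(A)>c$ such that $g+(B-B)\not\subseteq A-A$ for every $g\in\F_p^\omega$ and every piecewise syndetic $B\subseteq \F_p^\omega$.
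\end{theorem}

The version of Theorem \ref{thm:odd} for Bohr neighborhoods is \cite[Theorem 1.4]{GrBohr}. It is shown there that neither density bound can be raised.

\subsection{Background}
By a theorem of F{\o}lner \cite{Folner}, if $d^*(A)>0$ then $A-A$ contains a Bohr neighborhood of $0$ apart from a set of density zero. K\v{r}\'{\i}\v{z} \cite{Kriz} showed in $\mathbb Z$ that the exceptional set is needed: $A-A$ can fail to contain $B-B$ for every piecewise syndetic $B$. His argument rests on Lov\'asz's theorem on Kneser graphs \cite{Lovasz}. Ruzsa's simplification of it is presented in \cite{McCutcheon}, Forrest \cite{Forrest} adapted it to $\F_2^\omega$, and \cite{GrKriz} is a recent exposition. These results concern $g=0$, and the point of Theorem \ref{thm:main} is that one set $A$ serves for all $g$. Griesmer later treated all Bohr neighborhoods in $\mathbb Z$ as well, by an induction using Rohlin towers \cite{GrSep}.

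For odd $p$, Griesmer observed in \cite{GrBohr} that a lower bound on the chromatic numbers of Cayley graphs generated by Hamming balls in $\F_p^n$ would yield Theorems \ref{thm:odd} and \ref{thm:sumset}. Liu, Wu, Yang and Zhang \cite{LWYZ} have since proved a bound of this kind, and Lemma \ref{lem:pcover} below is a variant of theirs. Thus what we claim as new is the construction, rather than the statements.

\subsection{Sumsets}
Jin \cite{Jin} proved that the sum of two sets of integers of positive upper Banach density is piecewise syndetic. One may ask whether one summand can instead be large in the sense of recurrence. A set $S\subseteq G$ is \emph{chromatically intersective} if every finite partition of $G$ has a cell $C$ for which $C-C$ contains a nonzero element of $S$.

\begin{theorem}\label{thm:sumset}
Let $p$ be a prime and $\varepsilon>0$. There are $E,S\subseteq\F_p^\omega$ such that $d^*(E)>1-\varepsilon$, all translates of $S$ are chromatically intersective, and $E+S$ is not piecewise syndetic.
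\end{theorem}

For $p=2$ this is \cite[Theorem 1.7]{GrBohr}. For odd $p$ it implies \cite[Theorem 1.8]{GrBohr}, because such an $S$ meets every Bohr neighborhood and piecewise Bohr sets are piecewise syndetic.

\subsection{Upper Banach density}\label{sec:UBD}
Finite nonempty sets $\Phi_m\subseteq G$ form a \emph{F{\o}lner sequence} if $|\Phi_m\cap(\Phi_m+g)|/|\Phi_m|\to1$ for each $g\in G$. The number $d^*(A)$ is the supremum of $\limsup_m|A\cap\Phi_m|/|\Phi_m|$ over all such sequences. In particular, if $G$ is the increasing union of finite subgroups $G_m$, then
\begin{equation}\label{eq:UBD}
d^*(A)\ge\limsup_{m\to\infty}\frac{|A\cap G_m|}{|G_m|}.
\end{equation}

\subsection{Outline of the article}
In \S\ref{sec:outline} we describe the idea and compare it with the earlier proof. The whole proof of Theorem \ref{thm:main} is in \S\ref{sec:two}. Theorems \ref{thm:odd} and \ref{thm:sumset} are proved in \S\ref{sec:p}.

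\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

For $v\in\F_p^n$, let $w(v)$ be the number of nonzero coordinates of $v$, called its \emph{weight}. Let $\one:=(1,\dots,1)$.

\subsection{Finite pieces}
These are the same as in the work of K\v{r}\'{\i}\v{z} and Ruzsa. When $n$ is large compared to $j$, almost half of the vectors in $\F_2^n$ have weight less than $\frac n2-j$, and no two of them have a difference within distance $j$ of $\one$. On the other hand, among any $j$ sets covering $\F_2^n$, one does have such a difference.

\subsection{Assembling the pieces}
Split the coordinates of $\F_2^\omega$ into blocks, and let $\one_j$ be the all-ones vector of the $j$th block. Let $L$ be the product of the low-weight sets of the blocks. Adding to $L$ all sums of an even number of the $\one_j$ gives a set that works for $g=0$. This is what the gluing step of K\v{r}\'{\i}\v{z} and Ruzsa (see \cite{GrKriz}) produces when it is iterated.

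To reach every $g$, the proof in \cite{GrBohr} changes the way the pieces fit together. It models $\F_2^\omega$ by dyadic step functions, builds dense sets that are biased at each of a sequence of nested scales, and separates them by an induction on the scales. It also needs a chromatic bound for Hamming balls with arbitrary centers.

We keep the ordinary blocks and replace $\one_j$ by $\one_j+g_j$, where $g_j$ is supported on earlier blocks and takes each value infinitely often. This does not alter the last nonzero block of any sum, and that block is the only one the argument inspects. The set $A$ therefore keeps its density, while the $j$th block now takes care of the translate by $g_j$. No nested scales, induction or other centers are needed.

\section{Proof of Theorem \ref{thm:main}}\label{sec:two}

\subsection{Covers of the cube}
We use the Borsuk--Ulam theorem in the form due to Lyusternik and Shnirel'man \cite[Theorem 2.1.1]{Matousek}.

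\begin{theorem}\label{thm:LS}
If $r$ closed sets cover the unit sphere of $\mathbb R^r$, then one of them contains two antipodal points.
\end{theorem}

The next lemma is a form of Lov\'asz's bound. Its proof adapts B\'ar\'any's argument \cite{Barany}, with the moment curve as in \cite[\S3.5]{Matousek}.

\begin{lemma}\label{lem:cover}
If $\F_2^n=C_1\cup\dots\cup C_r$, then some $C_i-C_i$ contains a vector $\one+h$ with $w(h)<r$.
\end{lemma}

\begin{proof}
View the points of the unit sphere of $\mathbb R^r$ as nonzero real polynomials $P$ of degree less than $r$. Say that $x\in\F_2^n$ \emph{fits} $P$ if $(-1)^{x_t}P(t)\ge0$ for $t=1,\dots,n$. Let $D_i$ be the set of $P$ fitted by some member of $C_i$. The $D_i$ are closed and cover the sphere, so one of them contains a pair $P,-P$. Take $x,y\in C_i$ fitting $P$ and $-P$, respectively. If $x_t=y_t$ then $P(t)=0$, and this happens for fewer than $r$ values of $t$.
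\end{proof}

\subsection{The dense set}\label{sec:construction}
Fix $\varepsilon\in(0,1)$ with $\frac12(1-\varepsilon)>c$. For each $j\ge1$, choose $n_j$ so large that
\[
V_j:=\F_2^{n_j},\qquad L_j:=\{v\in V_j:w(v)<\tfrac12n_j-j\}
\]
satisfy $2|L_j|\ge(1-2^{-j}\varepsilon)|V_j|$. This is possible because the weights in $\F_2^n$ are distributed symmetrically about $n/2$, and each weight is attained by at most $\binom n{\lfloor n/2\rfloor}=o(2^n)$ vectors. Note that $0\in L_j$.

Write $\F_2^\omega$ as $G=\bigoplus_{j\ge1}V_j$, and call the component $x^{(j)}\in V_j$ of $x\in G$ its $j$th \emph{block}. Put $G_m:=V_1\oplus\dots\oplus V_m$, with $G_0:=\{0\}$, and let $\one_j$ be the all-ones vector of $V_j$.

Choose $g_j\in G_{j-1}$ so that every element of $G$ equals $g_j$ for infinitely many $j$. (Start with any sequence listing each element infinitely often, and replace its $j$th term by $0$ if that term is not in $G_{j-1}$.) For finite $J\subseteq\{1,2,\dots\}$, define
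\[
u_j:=\one_j+g_j,\qquad u_J:=\sum_{j\in J}u_j,
\]
and let
\[
L:=\{x\in G:x^{(j)}\in L_j\text{ for all }j\},\qquad A:=\bigcup_{|J|\text{ even}}(L+u_J).
\]

\begin{lemma}\label{lem:block}
Let $x,y\in L$, and let $h\in V_j$ have $w(h)\le j$. If $J\ne\varnothing$, then $u_J\ne x+y+h$.
\end{lemma}

\begin{proof}
Let $m=\max J$. The $m$th block of $u_J$ is $\one_m$, which has weight $n_m$. The $m$th block of $x+y+h$ has weight less than $2(\frac12n_m-m)+m<n_m$.
\end{proof}

\subsection{Proof of the theorem}\label{sec:proof}
Since $u_J+u_K=u_{J\triangle K}$, Lemma \ref{lem:block} with $h=0$ shows that the translates $L+u_J$ are pairwise disjoint. There are $2^{m-1}$ even subsets $J$ of $\{1,\dots,m\}$, and each has $u_J\in G_m$. Hence
\[
\frac{|A\cap G_m|}{|G_m|}\ge2^{m-1}\prod_{j=1}^m\frac{|L_j|}{|V_j|}\ge\frac12\prod_{j=1}^m(1-2^{-j}\varepsilon)\ge\frac{1-\varepsilon}2,
\]
and $d^*(A)>c$ by \eqref{eq:UBD}.

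Next we claim that
\begin{equation}\label{eq:missing}
u_j+h\notin A-A\qquad\text{whenever }h\in V_j\text{ and }w(h)\le j.
\end{equation}
Otherwise $u_j+h=(x+u_J)+(y+u_K)$ with $x,y\in L$ and $|J|,|K|$ even. Then $u_{J\triangle K\triangle\{j\}}=x+y+h$. The set $J\triangle K\triangle\{j\}$ has odd size, so it is nonempty, and this contradicts Lemma \ref{lem:block}.

Finally, let $g\in G$ and let $B$ be piecewise syndetic. Take $F$ as in \eqref{eq:thick}, and choose $j\ge|F|$ with $g_j=g$. By \eqref{eq:thick}, $V_j$ is covered by $|F|$ translates of $B$. Applying Lemma \ref{lem:cover} to their intersections with $V_j$, we find $h\in V_j$ with $w(h)\le j$ and $\one_j+h\in B-B$. So $u_j+h=g+\one_j+h$ lies in $g+(B-B)$, and by \eqref{eq:missing} it does not lie in $A-A$. This proves Theorem \ref{thm:main}. \qed

\section{Proof of Theorems \ref{thm:odd} and \ref{thm:sumset}}\label{sec:p}

In this section $p$ is any prime. The plan is the same, with plurality in place of majority.

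\subsection{Covers of \texorpdfstring{$\F_p^n$}{Fpn}}
We replace Theorem \ref{thm:LS} by a theorem of Dold \cite{Dold}; see also \cite[\S6.2]{Matousek}.

\begin{theorem}\label{thm:Dold}
Let $\mathbb Z/p\mathbb Z$ act freely by orthogonal maps on the spheres of dimensions $k$ and $l$. If there is a continuous equivariant map from the first to the second, then $k\le l$.
\end{theorem}

The following proof uses the method of \cite{LWYZ}. We include it because we need a radius independent of $n$.

\begin{lemma}\label{lem:pcover}
If $\F_p^n=C_1\cup\dots\cup C_r$, then some $C_i-C_i$ contains a vector $\one+h$ with $w(h)<2pr$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit sphere of $\mathbb C^{pr}$ and let $\zeta:=\exp(2\pi\sqrt{-1}/p)$. For $a\in\F_p$, let $K_a\subseteq\mathbb C$ be the closed sector of angle $2\pi/p$ running counterclockwise from $\zeta^a$ to $\zeta^{a+1}$.

Choose complex linear forms $\ell_1,\dots,\ell_n$ on $\mathbb C^{pr}$ such that, for each $z\in\Sigma$, fewer than $2pr$ indices $t$ have $\ell_t(z)\in\bigcup_a\zeta^a\mathbb R$. A generic choice works. Indeed, given $2pr$ distinct indices $t$ and exponents $a_t$, the real linear forms $\operatorname{Im}(\zeta^{-a_t}\ell_t)$ can be prescribed arbitrarily. Their determinant is therefore a nonzero polynomial in the real and imaginary parts of the coefficients of the $\ell_t$, and we need only avoid the zeros of finitely many such polynomials.

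Say that $x\in\F_p^n$ \emph{fits} $z\in\Sigma$ if $\ell_t(z)\in K_{x_t}$ for all $t$. Let $D_i$ be the set of $z$ fitted by some member of $C_i$. These closed sets cover $\Sigma$. Let $\Psi(z)$ be the $r\times p$ matrix with entries
\[
\dist(\zeta^{a+1}z,D_i)-\dist(\zeta^az,D_i)\qquad(1\le i\le r,\ a\in\F_p),
\]
where the distance to the empty set is taken to be $1$. Its rows sum to zero, and replacing $z$ by $\zeta z$ shifts its columns cyclically. The matrices with zero row sums form a space of dimension $(p-1)r<2pr$, and the shift acts freely on its unit sphere because $p$ is prime. By Theorem \ref{thm:Dold}, applied to $\Psi/\|\Psi\|$, the map $\Psi$ must vanish at some $z$.

Choose $i$ with $z\in D_i$. Then $\zeta z\in D_i$ too, so there are $x,y\in C_i$ fitting $z$ and $\zeta z$, respectively. For each $t$ we have $\ell_t(z)\in K_{x_t}\cap K_{y_t-1}$. Thus $y_t-x_t=1$ unless $\ell_t(z)$ is on the boundary of a sector, which happens for fewer than $2pr$ indices $t$.
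\end{proof}

\subsection{Plurality}
For $v\in\F_p^n$, let $N_a(v)$ count the coordinates equal to $a$, and put
\[
\lambda(v):=N_0(v)-\max_{a\ne0}N_a(v).
\]

\begin{lemma}\label{lem:lead}
Let $v,v',h\in\F_p^n$.
\begin{enumerate}
\item[(i)] $\lambda(v+h)\ge\lambda(v)-2w(h)$.
\item[(ii)] If $v-v'=a\one$ with $a\ne0$, then $\lambda(v)+\lambda(v')\le0$.
\item[(iii)] For fixed $k\ge0$, the proportion of vectors in $\F_p^n$ with $\lambda>k$ tends to $1/p$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing one coordinate changes each $N_a$ by at most $1$, which gives (i). In (ii) we have $N_a(v)=N_0(v')$, so $\lambda(v)\le N_0(v)-N_0(v')$; now exchange $v$ and $v'$ and add.

For (iii), choose $v$ uniformly at random. If $a\ne b$, then $N_a(v)-N_b(v)$ is a sum of $n$ independent, identically distributed variables of mean $0$ and variance $2/p$. By the central limit theorem, the probability that it lies in $[-k,k]$ tends to $0$. So with probability tending to $1$, one count exceeds all the others by more than $k$. By symmetry each of the $p$ counts is equally likely to do so.
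\end{proof}

\subsection{The dense sets}
Fix $\varepsilon\in(0,1)$. By Lemma \ref{lem:lead}(iii), there are even integers $n_j$ such that
\[
V_j:=\F_p^{n_j},\qquad L_j:=\{v\in V_j:\lambda(v)>2j\}
\]
satisfy $p|L_j|\ge(1-2^{-j}\varepsilon)|V_j|$. In particular $n_j>2j$ and $0\in L_j$. Define $G$, $G_m$, $g_j$, $u_j$ and $L$ as in \S\ref{sec:construction}, and put
\begin{align*}
L'&:=\{x\in G:\lambda(x^{(j)})>0\text{ for all }j\},\\
S&:=\{u_j+h:j\ge1,\ h\in V_j,\ w(h)\le j\}.
\end{align*}
Let $U$ be the span of the $u_j$. If $m$ is the largest index with $a_m\ne0$, then
\begin{equation}\label{eq:last}
\text{the last nonzero block of }\textstyle\sum_ja_ju_j\text{ is }a_m\one_m.
\end{equation}
So the $u_j$ are linearly independent, and there is a linear map $\sigma:U\to\F_p$ with $\sigma(u_j)=1$ for all $j$. By \eqref{eq:last} and Lemma \ref{lem:lead}(ii),
\begin{equation}\label{eq:disjoint}
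\text{the translates }L'+u\quad(u\in U)\quad\text{are pairwise disjoint.}
\end{equation}

For $R\subseteq\F_p$, let $A_R:=L+\sigma^{-1}(R)$. The span of $u_1,\dots,u_m$ lies in $G_m$ and contains $|R|p^{m-1}$ elements of $\sigma^{-1}(R)$. Since $L\subseteq L'$, we get $|A_R\cap G_m|\ge|R|p^{m-1}\prod_{j\le m}|L_j|$ from \eqref{eq:disjoint}. Together with \eqref{eq:UBD} and Lemma \ref{lem:lead}(i), this gives
\begin{equation}\label{eq:AR}
d^*(A_R)\ge(1-\varepsilon)\frac{|R|}p,\qquad A_R+S\subseteq L'+\sigma^{-1}(R+1).
\end{equation}

\begin{lemma}\label{lem:translates}
Let $g\in G$ and $r\ge1$. There is a $j$ such that whenever $V_j=C_1\cup\dots\cup C_r$, some $C_i-C_i$ contains a nonzero element of $S-g$.
\end{lemma}

\begin{proof}
Choose $j\ge2pr$ with $g_j=g$. Lemma \ref{lem:pcover} gives $\one_j+h\in C_i-C_i$ with $w(h)\le j<n_j$. This vector is nonzero and equals $(u_j+h)-g$.
\end{proof}

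\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
As in \cite{GrBohr}, take $R:=\{0,2,\dots,p-3\}$, which has $\frac{p-1}2$ elements and is disjoint from $R+1$. Let $A:=A_R$. By \eqref{eq:AR}, $d^*(A)>c$ if $\varepsilon$ is small enough. By \eqref{eq:disjoint} and \eqref{eq:AR}, $A+S$ is disjoint from $A$, so $S$ is disjoint from $A-A$.

If $B$ is piecewise syndetic, then by \eqref{eq:thick} every $V_j$ is covered by $|F|$ translates of $B$. Lemma \ref{lem:translates} now shows that $g+(B-B)$ meets $S$ for every $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sumset}]
Lemma \ref{lem:translates} shows that all translates of $S$ are chromatically intersective. Let $E:=L+U$ and $D:=L'+U$. By \eqref{eq:AR} with $R=\F_p$, we have $d^*(E)\ge1-\varepsilon$ and $E+S\subseteq D$. As $\varepsilon$ is arbitrary, it remains to prove that $D$ is not piecewise syndetic.

Suppose it is. By \eqref{eq:thick}, there is an $m$ such that $D+G_{m-1}$ contains a coset of $V_m$. Since $D+G_{m-1}$ is invariant under translation by $U+G_{m-1}$, we may take this coset to be $x+V_m$ with $x\in L'$. Choose $y\in x+V_m$ whose $m$th block is half zeros and half ones, so that $\lambda(y^{(m)})=0$ and $\lambda(y^{(j)})>0$ for $j>m$.

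Write $y=z+u+f$ with $z\in L'$, $u\in U$ and $f\in G_{m-1}$. For $j\ge m$ we have $u^{(j)}=y^{(j)}-z^{(j)}$. This is nonzero for $j=m$, because $\lambda(z^{(m)})>0$. By Lemma \ref{lem:lead}(ii), it is not a nonzero multiple of $\one_j$ for any $j\ge m$. This contradicts \eqref{eq:last}.
\end{proof}

\subsection{Questions}
Lemmas \ref{lem:cover} and \ref{lem:pcover} are the only places where topology enters. For Bohr neighborhoods alone they can be replaced by linear algebra, as is done for odd $p$ in \cite{GrBohr}. If $H\le G$ has index $p^k$, then the image of $V_j$ in $G/H$ is spanned by the images of at most $k$ coordinate vectors. So $\one_j+h\in H$ for some $h\in V_j$ with $w(h)\le k$, and taking $j\ge k$ with $g_j=g$ shows that $S$ meets $g+H$. We do not know how to do the same for piecewise syndetic sets. A closely related problem is raised in \cite{GrKriz}.

\begin{question}
Can Theorem \ref{thm:main} be proved without any form of the Borsuk--Ulam theorem?
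\end{question}

\begin{remark}
The closing remark of \cite{GrBohr} considers another way to work in the standard coordinates of $\F_2^\omega$, and leaves open whether it can be completed. Let $m_1<m_2<\cdots$, and let $T$ be the union over $j$ of the sets of vectors supported on $\{1,\dots,m_j\}$ with weight greater than $m_j-j$. One would like a dense set $A$ with $(A-A)\cap T=\varnothing$.

No such set exists. Choose $j_1<j_2<\cdots$ with $j_{i+1}>m_{j_i}$, and let $s_i$ be the indicator vector of $\{1,\dots,m_{j_i}\}$. A sum of distinct $s_i$ with largest index $k$ differs from $s_k$ in fewer than $j_k$ coordinates, so it belongs to $T$. Hence $T\cup\{0\}$ contains an infinite subgroup. Any $A$ with $(A-A)\cap T=\varnothing$ then has infinitely many pairwise disjoint translates, and $d^*(A)=0$.
\end{remark}

\end{document}
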